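\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[british]{babel}

\newcommand{\link}{\operatorname{link}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{B}}
\newcommand{\sss}{\mathfrak{S}}
\newcommand{\hh}{\mathbf{H}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sphere sizes and commuting pairs in graph products]{Sphere sizes and commuting pairs \\ in graph products: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valiunas proved that the spheres of an infinite group with rational growth series have size comparable to $n^\alpha\lambda^n$. He deduced that the degree of commutativity vanishes for exponentially growing graph products whose vertex groups have rational growth and small centralisers.

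This note gives short proofs of both theorems, independent of one another. The first is read off from a Jordan normal form. The second follows from three counting arguments which need neither the classification of centralisers in graph products nor any asymptotic formula for growth. As a result, the rationality hypothesis can be dropped from the second theorem.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

Fix a group $G$ with a finite generating set $X$, and write $|g|$ for the word length of $g \in G$. To a subset $Y \subseteq G$ one attaches its \emph{sphere sizes}, \emph{ball sizes} and \emph{growth series}:
\[
\sss_Y(n) := |\{ g \in Y : |g| = n \}|, \qquad
\bb_Y(n) := |\{ g \in Y : |g| \leq n \}|, \qquad
s_Y(t) := \sum_{g \in Y} t^{|g|}.
\]
Cutting geodesic words in two shows that $\sss_G(m+n) \leq \sss_G(m)\sss_G(n)$. By Fekete's lemma there is therefore a \emph{growth rate}
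\begin{equation} \label{e:fekete}
\lambda(G) := \lim_{n \to \infty} \sss_G(n)^{1/n} = \inf_{n \geq 1} \sss_G(n)^{1/n},
\end{equation}
which is $0$ for finite groups. One says that $G$ has \emph{exponential growth} if $\lambda(G) > 1$.

The purpose of this note is to simplify the proofs of the two main results of Valiunas \cite{valiunas}. The first of them is the following.

\begin{thm}[{\cite[Theorem 1]{valiunas}}] \label{t:growth}
If $G$ is infinite and $s_G(t)$ is a rational function, then for some $\alpha \in \Z_{\geq 0}$, $\lambda \geq 1$ and $D > C > 0$ one has
\[
C n^\alpha \lambda^n \leq \sss_G(n) \leq D n^\alpha \lambda^n \qquad \text{for all } n \geq 1.
\]
\end{thm}

The difficulty is the lower bound, since the contributions of different poles of $s_G$ might cancel. In \cite{valiunas} this is handled by the theory of almost periodic functions. Here we follow a vector of consecutive sphere sizes instead. In a Jordan basis, different poles contribute to different coordinates of this vector, and so they cannot cancel. The use of submultiplicativity to compare nearby spheres comes from \cite{valiunas}. The linear algebra is folklore, and Cassaigne, Mauduit and Nicolas \cite{cmn} used it in the same way to estimate growth functions of D0L-systems.

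The second result concerns the probability that two elements commute. For finite groups this goes back to Erd\H{o}s and Tur\'an \cite{erdos} and Gustafson \cite{gustafson}; the version below is due to Antol\'in, Martino and Ventura \cite{amv}.

\begin{defn}
The \emph{degree of commutativity} of $(G,X)$ is
\[
\dc_X(G) := \limsup_{n \to \infty} \frac{1}{\bb_G(n)^2} \sum_{|g| \leq n} \bb_{C_G(g)}(n),
\]
where $C_G(g)$ denotes the centraliser of $g$.
\end{defn}

These authors conjectured that exponential growth forces $\dc_X(G) = 0$, and proved it for hyperbolic groups. Other known cases include wreath products with infinite cyclic top group \cite{hkz} and the graph products of \cite{valiunas}, which we now describe.

\begin{defn}
Let $\Gamma$ be a finite simple graph with vertex set $V$, each vertex $v$ carrying a non-trivial group $\hh(v)$ with a finite generating set $X(v)$. The \emph{graph product} $G(\Gamma,\hh)$ is obtained from the free product of the $\hh(v)$ by making $\hh(u)$ commute with $\hh(v)$ whenever $u$ and $v$ are adjacent. It is always given the generating set $X = \bigsqcup_{v \in V} X(v)$.
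\end{defn}

\begin{defn}
A finitely generated group $H$ has \emph{small centralisers} if there are constants $P,\beta$ with $\bb_{C_H(h)}(n) \leq Pn^\beta$ for all $h \in H \setminus \{1\}$ and all $n \geq 1$.
\end{defn}

\begin{thm} \label{t:dc}
Let $G = G(\Gamma,\hh)$ be a graph product of exponential growth. Assume that $\hh(v)$ has small centralisers whenever $v$ is adjacent to every other vertex of $\Gamma$. Then $\dc_X(G) = 0$.
\end{thm}

\begin{rmk}
Theorem \ref{t:dc} contains \cite[Theorem 6]{valiunas}, in which every vertex group is required to have both small centralisers and a rational growth series.
\end{rmk}

The argument in \cite{valiunas} combines Theorem \ref{t:growth} with Chiswell's rationality theorem \cite{chiswell}, Barkauskas's description of centralisers \cite{barkauskas}, two notions of cyclic reduction and an estimate on lengths of conjugators. None of these is needed here. Apart from \eqref{e:fekete}, we quote only Green's normal form theorem and textbook facts on amalgams, all stated in Subsection \ref{ss:prelim}. Two observations account for the saving. Conjugators can be ignored, because a retraction bounds all two-sided translates of a special subgroup at once. Precise asymptotics can be ignored, because the pigeonhole principle picks out a direct factor whose complement has density zero.

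Several ingredients have precedents. Discarding a set of density zero and bounding the remaining centralisers uniformly is the strategy of \cite{amv}. Retractions and splittings of graph products are standard tools; see \cite{green,am}. Growth gaps such as Lemma \ref{l:gap} are familiar from work on counting in irreducible graph products and in groups with hyperbolic features \cite{gtt,yang,cg,dy}, and no novelty is claimed for that statement. Its proof below uses minimal coset representatives, as in computations of growth series \cite{chiswell}, together with the usual generating function argument for free products \cite[VI.A]{harpe}; compare \cite[Section 5]{ac}. Finally, Lemma \ref{l:factor} takes the place of the convolution estimate \cite[Lemma 19]{valiunas}, and shares with it the idea of finding many large terms in a convolution.

Theorem \ref{t:growth} is proved in Section \ref{s:growth} and Theorem \ref{t:dc} in Section \ref{s:dc}. The two sections can be read in either order.

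\section{Rational growth series}
\label{s:growth}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Put $a_n = \sss_G(n)$, so that $a_n \geq 1$ and $a_{n+1} \leq a_1 a_n$ for all $n$. By rationality, $(a_n)$ eventually satisfies a linear recurrence with constant coefficients, of some order $d \geq 1$. Thus there is a $d \times d$ matrix $M$ such that the vectors
\[
w_n := (a_n, a_{n+1}, \ldots, a_{n+d-1})^{T} \in \C^d
\]
satisfy $w_{n+1} = Mw_n$ for all large $n$. Moreover,
\begin{equation} \label{e:window}
a_n \leq \|w_n\|_\infty \leq a_1^{d-1} a_n.
\end{equation}

Write $w_n$ in a Jordan basis for $M$. By the formula for powers of a Jordan block, each coordinate is either eventually zero or eventually equal to $p(n)\mu^n$, for a non-zero polynomial $p$ and a single eigenvalue $\mu \neq 0$. As $w_n \neq 0$, some coordinate is of the second kind. Let $(\lambda,\alpha)$ be the lexicographically largest of the pairs $(|\mu|,\deg p)$ that occur. The maximum norm of $w_n$ in the Jordan basis is then asymptotic to $cn^\alpha\lambda^n$ for some $c > 0$.

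All norms on $\C^d$ are equivalent, so by \eqref{e:window} the ratio $a_n/(n^\alpha\lambda^n)$ lies between two positive constants for large $n$. Since it is positive for every $n \geq 1$, the constants can be chosen to work for all $n \geq 1$. Finally, $a_n \geq 1$ forces $\lambda \geq 1$.
\end{proof}

\begin{rmk}
Besides rationality, only the inequalities $a_n \geq 1$ and $a_{n+1} \leq a_1a_n$ were used. Hence the proof also gives the version for submultiplicative sequences, \cite[Theorem 11]{valiunas}.
\end{rmk}

\section{Degree of commutativity of graph products}
\label{s:dc}

\subsection{Preliminaries}
\label{ss:prelim}

Let $G = G(\Gamma,\hh)$. For $v \in V$, let $\link v$ be the set of neighbours of $v$, and let $\st v = \link v \cup \{v\}$. Call $\Gamma$ \emph{irreducible} if its complement graph is connected.

For $A \subseteq V$, the \emph{special subgroup} $G_A$ is generated by the $\hh(v)$ with $v \in A$. Killing the other vertex groups defines a retraction $\rho_A : G \to G_A$ that does not increase word length. It follows that $G_A$ is the graph product over the subgraph induced on $A$, and that its own word length agrees with that of $G$. For any $p,q \in G$ the map $\rho_A$ is injective on $pG_Aq$, since it sends $paq$ to $\rho_A(p)a\rho_A(q)$. Therefore
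\begin{equation} \label{e:translate}
\bb_{pG_Aq}(n) \leq \bb_{G_A}(n) \qquad \text{for all } p,q \in G \text{ and } n \geq 0.
\end{equation}

An expression $g = g_1 \cdots g_k$ with \emph{syllables} $g_i \in \hh(v_i) \setminus \{1\}$ is \emph{reduced} if there are no $i < j$ with $v_i = v_j$ and $v_{i+1},\ldots,v_{j-1} \in \link v_i$. Green's normal form theorem \cite[Theorem 3.9]{green} states that any two reduced expressions for $g$ differ by swaps of consecutive syllables belonging to adjacent vertices. A geodesic word can be made reduced by swapping and merging syllables and deleting trivial ones, and this does not increase the sum of their lengths. So $|g| = \sum_i |g_i|$ for every reduced expression. We need one consequence: for $L \subseteq V$,
\begin{equation} \label{e:additive}
\text{if $y$ is a shortest element of $yG_L$, then } |yh| = |y| + |h| \text{ for all } h \in G_L.
\end{equation}
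Indeed, concatenate reduced expressions for $y$ and $h$. If the result were not reduced, some syllable of $y$ lying in $G_L$ could be swapped to the right end of $y$. Deleting it would give a shorter element of $yG_L$.

If $v \notin A$ and $L = A \cap \link v$, then comparing presentations gives
\begin{equation} \label{e:amalgam}
G_{A \cup \{v\}} = G_A *_{G_L} \big( G_L \times \hh(v) \big).
\end{equation}
We use the following facts about an amalgam $K_1 *_{K_0} K_2$; see \cite[I.1.2, I.4.1 and I.6.4]{serre}.
\begin{enumerate}[(a)]
\item Choose representatives for the non-trivial left cosets of $K_0$ in $K_1$ and in $K_2$. Distinct sequences of representatives, taken alternately from $K_1$ and $K_2$, have distinct products.
\item The amalgam acts on a tree, without inversions and transitively on edges. One edge has stabiliser $K_0$, and its endpoints have stabilisers $K_1$ and $K_2$. An element that fixes no vertex has a unique invariant line, its \emph{axis}, on which it acts by a non-trivial translation.
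\end{enumerate}

The proof of Theorem \ref{t:dc} has three steps:
\begin{enumerate}[(i)]
\item if $\Gamma$ is irreducible and $G$ has exponential growth, then proper special subgroups have smaller growth rate than $G$ (Subsection \ref{ss:gap});
\item up to a linear factor, centralisers grow no faster than the subgroups $G_{\st v}$ (Subsection \ref{ss:centr});
\item the general case reduces to a single irreducible direct factor (Subsection \ref{ss:prod}).
\end{enumerate}

\subsection{Growth of special subgroups}
\label{ss:gap}

\begin{lem} \label{l:gap}
If $\Gamma$ is irreducible and $\lambda := \lambda(G) > 1$, then $\lambda(G_A) < \lambda$ for all $A \subsetneq V$.
\end{lem}

\begin{proof}
Otherwise, let $A \subsetneq V$ be minimal with $\lambda(G_A) = \lambda$. Then $A$ is non-empty, so by irreducibility some $v \notin A$ fails to be adjacent to some vertex of $A$. Thus $L := A \cap \link v$ is a proper subset of $A$, and $\lambda(G_L) < \lambda$ by minimality.

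Let $Y$ consist of one shortest element from each non-trivial left coset of $G_L$ in $G_A$. By \eqref{e:additive},
\[
s_{G_A}(t) = \big( 1 + s_Y(t) \big)\, s_{G_L}(t).
\]
At $t = 1/\lambda$ the series $s_{G_L}$ converges, whereas $s_{G_A}$ diverges because $\sss_{G_A}(n) \geq \lambda^n$ by \eqref{e:fekete}. Hence $s_Y(1/\lambda) = \infty$, and by monotone convergence we can fix $t \in (0,1/\lambda)$ with $t\,s_Y(t) \geq 1$.

Pick a non-trivial $x \in X(v)$. By \eqref{e:amalgam} and (a), the elements $y_1xy_2x \cdots y_kx$, for $k \geq 1$ and $y_i \in Y$, are pairwise distinct. Each has length at most $\sum_i (|y_i|+1)$, and $t < 1$, so
\[
s_G(t) \geq \sum_{k \geq 1} \big( t\,s_Y(t) \big)^k = \infty.
\]
This is impossible, as $s_G$ has radius of convergence $1/\lambda$.
\end{proof}

\subsection{Growth of centralisers}
\label{ss:centr}

The next bound holds in every graph product.

\begin{prop} \label{p:cent}
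For each $g \in G \setminus \{1\}$ there is a vertex $v$ such that
\[
\bb_{C_G(g)}(n) \leq (2n+1)\, \bb_{G_{\st v}}(n) \qquad \text{for all } n \geq 0.
\]
\end{prop}

\begin{proof}
If $g$ is conjugate into $G_A$, then $\rho_A$ maps the conjugacy class of $g$ into itself. This cannot happen for all of the retractions $\rho_{V \setminus \{v\}}$, since their composite is trivial. So there is a vertex $v$ such that $g$ is not conjugate into $G_{V \setminus \{v\}}$. Let $G$ act on the tree given by (b) for the splitting
\[
G = G_{V \setminus \{v\}} *_{G_{\link v}} G_{\st v},
\]
which is a case of \eqref{e:amalgam}. By the choice of $v$, the element $g$ fixes no edge, and any vertex that it fixes has stabiliser conjugate to $G_{\st v}$.

Suppose that $g$ fixes a vertex. As $g$ fixes no edge, this vertex is unique, and so it is fixed by $C_G(g)$. Hence $C_G(g)$ lies in a conjugate of $G_{\st v}$, and \eqref{e:translate} gives the bound.

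Otherwise $g$ has an axis. The group $C_G(g)$ preserves the axis, and acts on it by translations because a reflection cannot commute with a non-trivial translation. Signed translation length is a homomorphism $\tau : C_G(g) \to \Z$ whose kernel fixes an edge. Each fibre of $\tau$ therefore lies in a set $pG_{\link v}q$, and by \eqref{e:translate} it has at most $\bb_{G_{\link v}}(n) \leq \bb_{G_{\st v}}(n)$ elements of length at most $n$.

It remains to count the fibres. Let $o$ be the midpoint of the edge singled out in (b). Every generator fixes an endpoint of that edge, so it moves $o$ by at most $1$. Nearest-point projection to the axis commutes with $C_G(g)$ and does not increase distances, so $|\tau(h)| \leq d(o,ho) \leq |h|$ for $h \in C_G(g)$. Thus at most $2n+1$ fibres meet the ball of radius $n$.
\end{proof}

\subsection{Direct products}
\label{ss:prod}

A direct factor of infinite index can have positive density: with the standard generators, $F_2$ has density $1/2$ in $F_2 \times \Z$ \cite{hkz}. The following lemma says which factor to discard.

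\begin{lem} \label{l:factor}
Let $G = G_1 \times \cdots \times G_r$ be a group of exponential growth, generated by the union of finite generating sets of the $G_l$. Then some factor $H = G_i$ has exponential growth and is such that $N := \prod_{l \neq i} G_l$ satisfies $\bb_N(n)/\bb_G(n) \to 0$.
\end{lem}

\begin{proof}
The length of an element of $G$ is the sum of the lengths of its coordinates. In particular, some factor has exponential growth. By the pigeonhole principle there is a factor $H = G_i$ for which the set
\[
J := \{ j \geq 1 : \sss_H(j) \geq \sss_{G_l}(j) \text{ for all } l \}
\]
is infinite. Taking $j$-th roots along $J$ gives $\lambda(H) = \max_l \lambda(G_l) > 1$.

Let $j \in J$ with $j \leq n/r$. An element of $N$ of length $n$ has a coordinate of length at least $j$. It is therefore the product of an element of length $j$ in some $G_l$ and an element of length $n-j$ in $N$. Hence
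\[
\sss_N(n) \leq r\, \sss_H(j)\, \sss_N(n-j).
\]
Summing over all such $j$ yields
\[
\big| J \cap [1,n/r] \big| \cdot \sss_N(n) \leq r \sum_{j=0}^n \sss_H(j)\, \sss_N(n-j) = r\, \sss_G(n).
\]
As $J$ is infinite, $\sss_N(n) = o(\sss_G(n))$. As $\sum_n \sss_G(n)$ diverges, the partial sums satisfy $\bb_N(n) = o(\bb_G(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dc}]
Let $V_1,\ldots,V_r$ be the vertex sets of the components of the complement of $\Gamma$, so that $G = G_{V_1} \times \cdots \times G_{V_r}$. Write $G = H \times N$ as in Lemma \ref{l:factor}, with $H = G_{V_i}$ and $\lambda(H) > 1$. We claim that
\begin{equation} \label{e:uniform}
\sup_{h \in H \setminus \{1\}} \frac{\bb_{C_H(h)}(n)}{\bb_H(n)} \longrightarrow 0 \qquad \text{as } n \to \infty.
\end{equation}
The denominator is at least $\lambda(H)^n$ by \eqref{e:fekete}. If $V_i$ is a single vertex, then that vertex is adjacent to all others, so $H$ has small centralisers and \eqref{e:uniform} follows. Otherwise $V_i$ induces an irreducible graph with at least two vertices, and in such a graph every star is a proper subset. Lemma \ref{l:gap} and Proposition \ref{p:cent}, applied to $H$, then bound the numerator by $O(n\mu^n)$, uniformly in $h$, for some $\mu \in (1,\lambda(H))$. This proves the claim.

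Let $\varepsilon > 0$. By \eqref{e:uniform} there is a constant $K$, accounting for the finitely many small radii, such that
\[
\bb_{C_H(h)}(m) \leq \varepsilon\, \bb_H(m) + K \qquad \text{for all } h \in H \setminus \{1\} \text{ and } m \geq 0.
\]
If $g \in G \setminus N$, then its $H$-coordinate $h$ is non-trivial and $C_G(g) \subseteq C_H(h) \times N$. Hence
\[
\bb_{C_G(g)}(n) \leq \sum_{y \in N,\ |y| \leq n} \big( \varepsilon\, \bb_H(n-|y|) + K \big) = \varepsilon\, \bb_G(n) + K\, \bb_N(n).
\]
For $g \in N$ we use the trivial bound $\bb_{C_G(g)}(n) \leq \bb_G(n)$. Altogether,
\[
\frac{1}{\bb_G(n)^2} \sum_{|g| \leq n} \bb_{C_G(g)}(n) \leq \varepsilon + (K+1)\, \frac{\bb_N(n)}{\bb_G(n)}.
\]
The last term tends to zero by Lemma \ref{l:factor}. So $\dc_X(G) \leq \varepsilon$ for every $\varepsilon > 0$, and $\dc_X(G) = 0$.
\end{proof}

\end{document}
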